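# Optimal super-bunching light and the ultimate stray-light tolerance of high-order correlated imaging

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coincidence imaging with super-bunching light has tolerated stray light about 10⁴ times stronger than the signal, and 10⁵ times with a reference arm. Here we determine the largest ratio that any light source allows with saturating on-off detectors. With $G$ detector gates per pixel, no trigger and error probability $\varepsilon$, it is asymptotically $cG/[(1-\varepsilon)\ln G]$. The constant is $c=1/e$ for ratios of counts. For ratios of photons it is $(\ln2)^2$ for lossless non-classical light and lies between 0.16 and 0.2 for classical light. Photon bundles extending over consecutive pulses attain the limit. In contrast, $L$ independent pulses on a fixed number $M\ge2$ of detectors tolerate only a ratio of order $L^{1-1/M}$. At $\varepsilon=10^{-3}$, with the detector numbers, repetition rates and dwell times of the two experiments, explicit laser designs tolerate count ratios of $8.4\times10^5$ and $6.4\times10^5$. The second is within 1% of the limit for all quantum states. These are proved guarantees within a stated model, not measurements.

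## 1. Introduction

Super-bunching light, with $g^{(2)}(0)>2$, concentrates its photons in rare events. It has been obtained from amplified quantum noise [1] and modulated lasers [2], and predicted for weakly nonlinear cavities [3]. Using a photonic crystal fiber, Qin et al. [4] reported $g^{(2)}(0)=5.86\times10^4$, $g^{(5)}(0)=2.72\times10^8$, and 31-photon events at a mean of $1.99\times10^{-4}$ photons per pulse. Their 20-detector coincidence imaging withstood a noise-to-signal ratio of 12420, and they identified the detector count rate as the remaining obstacle. Yan et al. [5] later reached $10^5$ by adding a reference arm. Neither work determines how large the ratio can be or which light maximizes it. The general bound on quantum illumination [6] allows arbitrary receivers and does not describe saturation.

The closest theory comes from radar and communications. Fouche [7] showed that attenuation and coincidences between several pulses improve Geiger-mode laser radar. Chandar, Tchamkerten and co-workers [8,9] showed that locating a burst sent at a uniformly random time costs the logarithm of the timing uncertainty, divided by a relative entropy per unit cost. Our transmitter and receiver apply these ideas.

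The main new step is a finite-size upper bound that assumes only the mean signal in each gate. It covers every photon-number distribution, all correlations between pulses, and every decision rule. We obtain from it the exact asymptotic tolerance and the size of the non-classical advantage. A second bound shows that independent pulses fall short by a power of the dwell time. Finally, we give designs that exceed both reported tolerances.

## 2. Results

### 2.1 *Imaging model.*

A pixel is observed for $L$ pulse periods by $M$ on-off detectors, giving $G=ML$ gates. Gate $i$ receives an independent Poisson number of stray photoelectrons with mean $u_i>0$, dark counts included. Stray light alone fires it with probability $q_i=1-e^{-u_i}$. The designer fixes the $u_i$ by attenuation and beam splitting. Detectors recover between gates, and a gate may span the whole period.

A dark pixel returns no signal. A bright pixel returns light in an arbitrary state, and a gate clicks if either the signal or the stray light fires it. Let $\alpha$ and $\beta$ be the probabilities of misclassifying a dark and a bright pixel. The pixel is *resolved* if $\alpha+\beta\le\varepsilon$, where $0<\varepsilon<1/2$.

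We describe the signal by a random level $a_i$ in each gate, with any joint distribution. Given the levels, the signal fires the gates independently with probabilities $z(a_i)$. On-off detection is diagonal in photon number, so this description includes entangled states. Table 1 gives three ways of comparing the signal strength $\kappa(a)$ with the stray strength $\nu$.

**Table 1. Definitions of the noise-to-signal ratio.**

| Ratio | Level $a$ | $z(a)$ | $\kappa(a)$ | $\nu$ |
|---|---|---|---|---|
| Counts, any state | 1 if the signal alone fires the gate, otherwise 0 | $a$ | $a$ | $q$ |
| Photons, any state, efficiency $\eta$ | photon number $k$ before loss | $1-(1-\eta)^k$ | $\eta k$ | $u$ |
| Photons, classical light | mean photoelectron number $x$ | $1-e^{-x}$ | $x$ | $u$ |

Click detectors measure the count ratio directly. The photon ratio also charges for photons wasted in saturated gates.

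An *untriggered* scheme tolerates the ratio $R$ if it resolves the pixel from the click record alone while

$$\mathbb E\,\kappa(a_i)\le \nu_i/R\quad\text{for every gate }i. \tag{1}$$

This describes a stationary source whose light shares the receiver optics with the stray light, as in Ref. 4.

In a *triggered* scheme the $u_i$ are equal, and Eq. (1) need hold only on average over the gates. The receiver may also use a reference record, such as a clock or a measured idler, whose statistics do not depend on the pixel or the stray light. This includes Ref. 5.

Only stray light inside the gates is counted. Light removed beforehand by filters or time gating raises all ratios by the corresponding factor.

### 2.2 *Correlations and photon statistics of the source.*

Our source emits $J$ consecutive bright pulses in every $L$ and blocks the rest. The starting position is uniformly random. Each dwell therefore contains one bundle of $N=MJ$ illuminated gates, read cyclically. The receiver declares the pixel bright if some window of $J$ consecutive pulses contains at least $m$ clicks.

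Let $s=\langle n\rangle/M$ be the probability that the signal fires one detector of a balanced array. A coincidence cannot be more likely than one of its clicks. Hence, for any light, the click correlations normalized by the singles obey

$$g^{(j)}(0)\le s^{1-j}\quad(2\le j\le M),\qquad P(M\text{ clicks})\le s. \tag{2}$$

Bright bundles attain all these bounds at once, with $s=J/L$. For $J=1$ and $L=2.5\times10^6$ they give $g^{(2)}(0)=2.5\times10^6$ and $g^{(5)}(0)=3.9\times10^{25}$. For $M=31$ and $\langle n\rangle=1.99\times10^{-4}$, they give $P(31)=6.4\times10^{-6}$. This exceeds the Poisson value by more than $10^{143}$, compared with $10^{139}$ in Ref. 4.

These observations are elementary, and a modulated laser suffices for them [2]. Giant correlations therefore do not certify non-classicality. Their value for imaging is what the next two theorems quantify.

### 2.3 *Ultimate stray-light tolerance.*

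Write $d(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$. For each row of Table 1, define

$$c=\sup_{u>0,\ a\ne0}\frac{\nu\, d\big(q+(1-q)z(a)\,\|\,q\big)}{\kappa(a)}. \tag{3}$$

We call the three constants $c_{\rm count}$, $c(\eta)$ and $c_{\rm cl}$. They satisfy (Methods 3)

$$c_{\rm count}=\frac1e,\qquad c(1)=(\ln2)^2,\qquad 0.16\le c_{\rm cl}\le0.2,\qquad 1\le\frac{c(\eta)}{c_{\rm cl}}\le\frac1\eta\ln\frac1{1-\eta}. \tag{4}$$

**Theorem 1.**

*(a) Every untriggered scheme satisfies, for all $t\ge2$ and $T=(e^t-1)/t$,*

$$(1-\varepsilon)R\le\frac{cG}{t}+\sqrt{\varepsilon G\,\frac{T-1}{\ln T}}. \tag{5}$$

*(b) For fixed $M$ and $\varepsilon$, the supremum of $R$ over untriggered schemes is, as $L\to\infty$,*

$$R_{\max}=(1+o(1))\,\frac{cG}{(1-\varepsilon)\ln G}. \tag{6}$$

*Bundles, each emitted with probability slightly above $1-\varepsilon$, attain Eq. (6).*

*(c) Every triggered scheme satisfies*

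$$R\le\frac{cG}{(1-2\varepsilon)\ln[(1-\varepsilon)/\varepsilon]}. \tag{7}$$

*For count ratios and for lossless photon ratios, bundles attain Eq. (7) up to a factor $1+o(1)$ as $\varepsilon\to0$, for fixed $M$ and $L\ge 2\ln(1/\varepsilon)+1$.*

The proofs are in Methods 1 and 2. The theorem has three consequences.

First, it makes the count-rate limitation quantitative. The best count ratio occurs when stray light fires a fraction $1/e$ of the gates. If the hardware restricts this fraction to $q_{\max}<1/e$, parts (a) and (b) hold with $c=q_{\max}\ln(1/q_{\max})$, by the same proofs.

Second, laser light is asymptotically optimal for count ratios. Non-classical light helps only when every photon is charged. Without loss, its untriggered advantage in Eq. (6) lies between 2.4 and 3.01. At $\eta=0.1$ the advantage is below 6%.

Third, recombining detector channels cannot shorten the dwell time without limit. The dark and bright records coincide unless the signal fires a gate, so $1-\varepsilon\le L\langle n\rangle$. At $\langle n\rangle=3.54\times10^{-4}$, this rules out the 100 ns dwell suggested in Ref. 4.

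### 2.4 *The limit for independent pulses.*

A source that starts afresh from noise in every pulse produces no correlations between pulses. The next theorem gives the cost of this restriction.

**Theorem 2.** *Let $M\ge2$, $\varepsilon\le0.1$ and $L\ge\max\{Me^M,\ln(2/\varepsilon)\}$. Among untriggered schemes with independent signal pulses, the supremum $R_{\rm ind}$ of the count ratio satisfies*

$$\frac{(\varepsilon/2)^{1/M}}{\ln(2/\varepsilon)}\,L^{1-1/M}\le R_{\rm ind}\le2.3\,L^{1-1/M}. \tag{8}$$

The proof is in Methods 4. With two detectors the tolerance grows only as $\sqrt L$, however large $g^{(2)}(0)$ is. Multi-pulse bundles reach order $L/\ln L$ with a single detector.

The independence restriction can be removed passively. Suppose bright bursts occur independently with probability $\pi=\ln(2/\varepsilon)/(L-J+1)$ per pulse. Let a delay line split each burst over $J$ consecutive pulses, each still bright enough to fire the array. Take $q=1/e$, $J=\lceil\ln(2L/\varepsilon)/M\rceil$ and $m=N$. Then $\alpha\le Le^{-MJ}\le\varepsilon/2$ and $\beta\le(1-\pi)^{L-J+1}\le\varepsilon/2$. The tolerated count ratio is at least $q/(J\pi)$, which is again of order $L/\ln L$.

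### 2.5 *High-order correlated imaging at the reported settings.*

Ref. 4 used 20 detectors at 5 MHz for 0.5 s, so $L=2.5\times10^6$. Ref. 5 used one signal detector at 24.35 MHz for 0.5 s, so $L=1.2175\times10^7$. Table 2 lists designs for these settings. Methods 5 verifies each entry.

**Table 2. Guaranteed tolerance and upper bound at $\varepsilon=10^{-3}$.** Rows 1–5 use the $L$ of Ref. 4, and rows 6–7 that of Ref. 5. Only row 7 is triggered. The bound in row 2 covers all classical light, and the others cover all quantum states.

| Row | Light and ratio | $M$ | $J$ | $m$ | Stray level | Guaranteed $R$ | Upper bound |
|---|---|---|---|---|---|---|---|
| 1 | laser, counts | 20 | 1 | 20 | $q=0.337$ | $8.4\times10^5$ | $1.14\times10^6$ |
| 2 | laser, photons | 20 | 4 | 65 | $u=0.6$ | $1.7\times10^5$ | $6.7\times10^5$ |
| 3 | single photons, $\eta=1$, photons | 20 | 2 | 40 | $u=0.87$ | $1.08\times10^6$ | $1.45\times10^6$ |
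| 4 | laser, counts | 2 | 11 | 22 | $q=0.373$ | $8.4\times10^4$ | $1.4\times10^5$ |
| 5 | laser, counts | 1 | 22 | 22 | $q=0.373$ | $4.2\times10^4$ | $7.6\times10^4$ |
| 6 | laser, counts | 1 | 23 | 23 | $q=0.363$ | $1.9\times10^5$ | $3.1\times10^5$ |
| 7 | laser, counts | 1 | 7 | 7 | $q=0.37$ | $6.435\times10^5$ | $6.498\times10^5$ |

Row 1 exceeds the ratio of Ref. 4 by a factor of 67. Row 7 exceeds that of Ref. 5 by a factor of 6.4, and row 6 exceeds it without a reference arm. None of these designs needs timing finer than the pulse period. Any out-of-gate stray counts included in the reported ratios only make the comparison more conservative.

Row 3 exceeds the classical bound of row 2, which proves a non-classical advantage at finite size. It assumes that one photon is delivered to each detector without loss, in separate spatial modes.

Row 4 is more than 35 times the bound of $2.4\times10^3$ for any independent-pulse source on two detectors (Methods 4). Theorem 2 does not cover $M=20$ at this $L$, where one pulse already offers about $\ln L$ gates.

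The guarantees in rows 5–7 do not require Poisson noise. They hold for any stray light that fires successive gates independently with probability $q$, including single-mode thermal light that decorrelates between pulses.

## 3. Conclusion

We have found the asymptotically exact stray-light tolerance of untriggered imaging with on-off detectors, together with finite-size bounds with and without a trigger. The optimal light is a rare bundle covering of order $\ln G$ gates. Within the model, it exceeds the reported tolerances at the same detector numbers, repetition rates and dwell times.

We have not built the source. An implementation must suppress leakage between bundles and sustain the stray click rates in Table 2. The upper bounds do not cover adaptive, number-resolving or coherent receivers, such as the mode-selective receiver of Ref. 10. A receiver that learns the bundle timing from other pixels counts as triggered.

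## Methods

### 1. Upper bounds in Theorem 1

We use the overlap second-moment method [11]. The new ingredient is a truncation that works for an arbitrary signal distribution. It relies on Harris's inequality [12], which states that two nondecreasing functions of independent bits have nonnegative covariance.

Let $\mathbb E_0$ average over the click record of a dark pixel. Fix the levels $a=(a_i)$, and put $z_i=z(a_i)$ and $p_i=q_i+(1-q_i)z_i$. The likelihood ratio $\Lambda_a$ is a product over gates. The factor for gate $i$ is $p_i/q_i$ if it clicks and $1-z_i$ otherwise. Thus $\Lambda_a$ is nondecreasing in every click, and $\mathbb E_0\Lambda_a=1$.

Let $D_a=\mathbb E_0[\Lambda_a\ln\Lambda_a]=\sum_i d(p_i\|q_i)$. Equations (1) and (3) give

$$\mathbb E_aD_a\le c\sum_i\frac{\mathbb E\,\kappa(a_i)}{\nu_i}\le\frac{cG}{R}. \tag{9}$$

Put $\tilde\Lambda_a=\min(\Lambda_a,T)$. The likelihood ratio of a bright pixel is $f+r$, where $f=\mathbb E_a\tilde\Lambda_a$ and $r=\mathbb E_a(\Lambda_a-T)_+$.

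*The part above the cutoff.* The convex function $\lambda\ln\lambda-\lambda+1$ is nonnegative and lies above its tangent at $e^t$, which is $t(\lambda-T)$. It therefore bounds $t(\lambda-T)_+$. By Eq. (9),

$$\mathbb E_0r\le\frac{cG}{Rt}. \tag{10}$$

*The part below the cutoff.* Let $a'$ be an independent copy of $a$. Multiplying over gates gives

$$\mathbb E_0[\Lambda_a\Lambda_{a'}]=\prod_i\Big(1+z_iz_i'\frac{1-q_i}{q_i}\Big)\le e^Y,\qquad Y=\sum_i z_iz_i'\frac{1-q_i}{q_i}. \tag{11}$$

Both $\tilde\Lambda_a$ and $\Lambda_a-\tilde\Lambda_a$ are nondecreasing in the clicks. Expanding $\mathrm{Cov}_0(\Lambda_a,\Lambda_{a'})$ in these two parts gives four covariances, all nonnegative by Harris's inequality. Hence

$$\mathrm{Cov}_0(\tilde\Lambda_a,\tilde\Lambda_{a'})\le e^Y-1.$$

Next, $\tilde\Lambda_a$ lies in $[0,T]$ and has mean $\mu\le1$. Since $T>2$, its variance is at most $\mu(T-\mu)\le T-1$. By the Cauchy–Schwarz inequality, the covariance is also at most $T-1$. Convexity of $e^Y$ on $[0,\ln T]$ now yields

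$$\mathrm{Cov}_0(\tilde\Lambda_a,\tilde\Lambda_{a'})\le\min(e^Y-1,\,T-1)\le\frac{T-1}{\ln T}\,Y. \tag{12}$$

In every row of Table 1, $z\le\kappa$ and $\nu\le u$. Thus $\mathbb Ez_i\le u_i/R$. Also $u\le2\sinh(u/2)=q/\sqrt{1-q}$, so $u^2(1-q)/q\le1$. Independence of $a$ and $a'$ then gives $\mathbb EY\le G/R^2$. Averaging Eq. (12), we obtain

$$\mathrm{Var}_0f\le\frac{G}{R^2}\,\frac{T-1}{\ln T}. \tag{13}$$

*The decision rule.* Let $\varphi\in[0,1]$ be the probability of declaring a given record bright. Then $\mathbb E_0\varphi=\alpha$ and $\mathrm{Var}_0\varphi\le\alpha$. Since $\mathbb E_0f\le1$,

$$1-\beta=\mathbb E_0[(f+r)\varphi]\le\mathbb E_0r+\alpha+\sqrt{\alpha\,\mathrm{Var}_0f}. \tag{14}$$

Substituting Eqs. (10) and (13) and using $\alpha+\beta\le\varepsilon$ proves Eq. (5).

For $t=\ln G-\ln\ln G$, the square root in Eq. (5) is $O(G/\ln^{3/2}G)$. This proves the upper bound in Eq. (6).

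*Triggered schemes.* The reference record has the same law for dark and bright pixels. Condition on it and use convexity of relative entropy. The relative entropy of the full bright record with respect to the dark one is then at most $\mathbb E_aD_a$. Equation (9) still holds because the $\nu_i$ are equal. Data processing gives

$$cG/R\ge d(1-\beta\|\alpha)\ge d(1-\varepsilon\|\varepsilon),$$

which is Eq. (7). ∎

### 2. Attainment of the limits

Give all gates the same $u$. Give each gate in the bundle the level $a$, and put $p=q+(1-q)z(a)$. Coherent pulses realize the classical levels, and approach $z=1$ as $x\to\infty$. Number states in $M$ separate modes realize the levels $k$.

If the bundle is emitted with probability $\pi$, Eq. (1) holds with

$$R=\frac{\nu L}{\pi J\,\kappa(a)}. \tag{15}$$

There are $L$ windows. Assume $m/N>q$ and $(m-1)/N<p$. The union bound and the binomial Chernoff bound give

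$$\alpha\le Le^{-Nd(m/N\|q)},\qquad \beta\le1-\pi+e^{-Nd((m-1)/N\|p)}. \tag{16}$$

Fix $0<\delta<\varepsilon$. Choose $(u,a)$ within $\delta$ of the supremum in Eq. (3). Choose $\gamma\in(q,p)$ with $d(\gamma\|q)\ge(1-\delta)d(p\|q)$. Set

$$J=\Big\lceil\frac{(1+\delta)\ln L}{M\,d(\gamma\|q)}\Big\rceil,\qquad m=\lceil\gamma N\rceil,\qquad\pi=1-\varepsilon+\delta.$$

Then $\alpha\le L^{-\delta}$ and $\beta\le\varepsilon-\delta+o(1)$, so the pixel is resolved for large $L$. Equation (15) gives

$$\liminf_{L\to\infty}\frac{R\ln G}{G}\ge\frac{(c-\delta)(1-\delta)}{(1+\delta)(1-\varepsilon+\delta)}.$$

Letting $\delta\to0$ proves Eq. (6).

With a trigger, only the true window is tested. Take $z=\kappa=\pi=1$, $m=N$ and $J=\lceil\ln(1/\varepsilon)/(M\ln(1/q))\rceil$. Use $q=1/e$ for counts and $q=1/2$ for lossless photons. Then $J\le L$, $\beta=0$ and $\alpha=q^N\le\varepsilon$. Equation (15) gives $R=(1+o(1))cG/\ln(1/\varepsilon)$, as claimed. ∎

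### 3. Evaluation of the constants

For counts, Eq. (3) reads $\sup_q q\ln(1/q)=1/e$.

For lossless photons, $k=1$ is optimal, so $c(1)=\sup_q\ln q\,\ln(1-q)$. This is the familiar optimization for a Bloom filter [13]. The function is symmetric about $1/2$, and its derivative has the sign of $(1-q)\ln(1-q)-q\ln q$. That expression is concave on $[0,1/2]$ and vanishes at both ends. The maximum is therefore $(\ln2)^2$, at $q=1/2$.

For classical light, let $F(x)=d(p\|q)$ with $p=1-e^{-u-x}$. At $u=0.6$ and $x=1.5$, $F=0.40009\ldots$, so $c_{\rm cl}\ge0.16$.

For the upper bound, put $A=e^u-1$ and $y=p/[(1-p)A]$. Differentiation gives $F'(x)=\ln y/(1+Ay)$. Let $b=1/(5u)$. Since $A\ge ue^{u/2}$,

$$1+b+\ln(bA)\ge1+\frac1{5u}+\frac u2-\ln5\ge1+\frac2{\sqrt{10}}-\ln5>0.$$

Combining this with $\ln(bAy)\le bAy-1$ gives $\ln y\le b(1+Ay)$. Hence $F'\le b$. As $F(0)=0$, we have $uF(x)/x\le1/5$.

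Finally, $k$ photons at efficiency $\eta$ fire a gate with the same probability as classical light with $x=k\ln[1/(1-\eta)]$. This gives the upper bound on $c(\eta)/c_{\rm cl}$. Conversely, the classical level $x$ is a Poisson mixture of levels $k$ with mean $x/\eta$. Convexity of $d$ then gives $c_{\rm cl}\le c(\eta)$. ∎

### 4. Proof of Theorem 2

Put $\theta=(M/L)^{1/M}\le1/e$ and $X=L\theta/R$. Let $S$ be the set of gates that the signal fires in a given pulse. Call the pulse *strong* if $\prod_{i\in S}q_i<\theta^M$.

For a strong pulse with $|S|=j$, the arithmetic–geometric mean inequality gives

$$\sum_{i\in S}\frac1{q_i}\ge j\,\theta^{-M/j}\ge\frac M\theta.$$

The last step holds because $j\theta^{-M/j}$ decreases for $j\le M\ln(1/\theta)$, a range that includes $j\le M$. By Eq. (1), the left side has mean at most $M/R$. Markov's inequality shows that a pulse is strong with probability at most $\theta/R$.

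Now replace $S$ by the empty set in every strong pulse. This changes the record with probability at most $X$. It preserves both Eq. (1) and the independence of the pulses.

Let $S,S'$ be independent copies for one modified pulse. If $S\cap S'$ is nonempty, the product of $1/q_i$ over it is at most $\theta^{-M}$. It is also at most $q_*^{-M}$, where $q_*$ is the smallest $q_i$ in the intersection. Therefore

$$\mathbb E\prod_{i\in S\cap S'}\frac1{q_i}\le1+\sum_i\frac{q_i^2}{R^2}\max(q_i,\theta)^{-M}\le1+\frac{M\theta^{2-M}}{R^2}=1+\frac{X^2}{L}.$$

By Eq. (11), the left side is the second moment of that pulse's likelihood ratio. Multiplying over pulses, the full likelihood ratio of the modified source has variance at most $e^{X^2}-1$. The argument of Eq. (14) gives

$$1-\varepsilon\le X+\sqrt{\varepsilon\,(e^{X^2}-1)}. \tag{17}$$

For $\varepsilon\le0.1$ and $X\le0.65$, the right side is below 0.88, a contradiction. Thus $R<L\theta/0.65$. Since $M^{1/M}<1.45$, the upper bound in Eq. (8) follows.

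For $\varepsilon=10^{-3}$, Eq. (17) forces $X>0.95$. With $M=2$ and $L=2.5\times10^6$, this gives $R<2.4\times10^3$.

For the lower bound, let each pulse independently fire all $M$ detectors with probability $\pi=\ln(2/\varepsilon)/L$. Choose $q^M=\varepsilon/(2L)$, and declare the pixel bright upon any $M$-fold coincidence. Each error is at most $\varepsilon/2$, and $R=q/\pi$. ∎

### 5. Verification of Table 2

All designs have $\pi=1$, and $R$ follows from Eq. (15).

Rows 1 and 4–7 use $x=14$ signal photoelectrons per illuminated gate. Then $\beta\le Ne^{-14}<2\times10^{-5}$, and the count ratio is at least $qL/J$. The bound $\alpha\le Lq^N$ gives at most $9.0\times10^{-4}$ in row 1, $9.5\times10^{-4}$ in rows 4 and 5, and $9.3\times10^{-4}$ in row 6. In row 7, $\alpha=0.37^7<9.5\times10^{-4}$.

Row 2 uses $x=2.2$, so $q=0.45119$, $p=0.93919$ and $N=80$. Here $d(65/80\|q)>0.2765$ and $d(64/80\|p)>0.1097$. Equation (16) gives $\alpha<6.2\times10^{-4}$ and $\beta<1.6\times10^{-4}$.

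In row 3, $\beta=0$ and $\alpha\le L(1-e^{-0.87})^{40}<9.3\times10^{-4}$.

The upper bounds in rows 1–6 follow from Eq. (5) with $t=18$, for which $(T-1)/\ln T<2.415\times10^5$. Row 2 uses $c_{\rm cl}\le0.2$. The bound in row 7 is Eq. (7).

**Data availability**

No experimental or simulated data were generated. All new numerical values are evaluations of the formulas above.
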